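# A short proof of the Frączyk–Lowe waist theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a closed nonpositively curved manifold with $\mathrm{Ric}\ge-\kappa$ and first eigenvalue $\lambda_1>d\kappa$. We show that its minimal submanifolds of codimension $d$, and its $d$-waist, have volume at least a definite multiple of $\operatorname{vol}M$. Together with an elementary bound on $\lambda_1$, this gives a short proof of the theorem of Frączyk and Lowe that compact locally symmetric spaces of large rank are higher expanders. For $\mathrm{SL}(n,\mathbb R)$ the range improves from $d\le n/8$ to $d\le (n-2)/4$.

## 1. Introduction

Throughout, $M$ is a closed connected Riemannian $N$-manifold, $\Delta=\operatorname{tr}\operatorname{Hess}$, and $\lambda_1(M)$ is the least positive eigenvalue of $-\Delta$.

Call $F:M\to\mathbb R^d$ *piecewise linear* if $M$ has a finite triangulation in which each closed simplex is carried by a $C^1$ diffeomorphism onto a Euclidean simplex on which $F$ becomes affine. This class contains the generic generalized piecewise linear maps of [FL]. The *$d$-waist* is
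$$w_d(M)=\inf_F\ \sup_{p\in\mathbb R^d}\mathcal H^{N-d}(F^{-1}(p)),$$
where $F$ ranges over piecewise linear maps. A family of manifolds is a *$d$-expander family* if $w_d(M)/\operatorname{vol}M$ has a positive lower bound on it.

We identify an integral $k$-varifold with its weight measure $\mu$. Its mass is $\mu(M)$, and $T$ denotes its tangent plane. We call it *$\varepsilon$-stationary* if
$$\Big|\int\operatorname{div}_TY\,d\mu\Big|\le\varepsilon\int|Y|\,d\mu\qquad\text{for all $C^1$ vector fields }Y.\tag{1}$$
The case $\varepsilon=0$ defines *stationary* varifolds, which include minimal submanifolds.

### Previous results

Gromov asked for $d$-expander families of bounded geometry with $d\ge 2$. Simplicial examples are due to Kaufman–Kazhdan–Lubotzky [KKL] and Evra–Kaufman [EK]. Bader and Sauer proved a uniform waist inequality in codimension two for the finite covers of a manifold with Kazhdan fundamental group [BS1]. They conjecture such inequalities for locally symmetric spaces in all codimensions below the rank [BS2].

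The best previous result in this direction is due to Frączyk and Lowe [FL]. They prove Theorem 1 below for $\mathrm{SL}(n,\mathbb R)$ with $d\le\lfloor n/8\rfloor$, for split simple groups with $d$ at most an unspecified constant times the rank, and for the octonionic hyperbolic plane with $d\le2$.

### Results

**Theorem 1.** *Let $X$ be the symmetric space of a noncompact simple real Lie group $G$ of real rank $\ell$, and let $d\ge1$. Assume one of the following:*

1. *$G=\mathrm{SL}(n,\mathbb R)$ and $d\le(n-2)/4$;*
2. *$G$ is split and $d\le(\ell-2)/4$;*
3. *$d\le(\ell-2)/8$;*
4. *$X$ is the octonionic hyperbolic plane and $d\le2$.*

*Then there is $c=c(X)>0$ such that, for every closed manifold $M$ covered by $X$, every nonzero stationary integral varifold of codimension $d$ in $M$ has mass at least $c\operatorname{vol}M$, and $w_d(M)\ge c\operatorname{vol}M$.*

Case 1 includes every integer $1\le d\le n/8$, and case 2 includes every integer $1\le d\le\ell/6$. So Theorem 1 contains the waist and varifold theorems of [FL]. As there, $c$ depends on $X$ and the scale of its metric, but not on $M$.

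We deduce Theorem 1 from a criterion that does not mention groups.

**Theorem 2.** *Let $1\le d<N$, $\kappa>0$ and $\lambda>d\kappa$. There are $\varepsilon,c,c'>0$, depending only on $N,d,\kappa,\lambda$, such that whenever*
$$\sec_M\le0,\qquad \mathrm{Ric}_M\ge-\kappa,\qquad\lambda_1(M)\ge\lambda,$$
*the following hold.*

*(a) Every nonzero $\varepsilon$-stationary integral $k$-varifold with $N-d\le k<N$ has mass at least $c\operatorname{vol}M$.*

*(b) $w_d(M)\ge c'\operatorname{vol}M$.*

The idea is as follows. The distance $r$ to a minimal submanifold of codimension $d$ satisfies $\Delta(r^2/2)\le d+\kappa r^2$. Hence the Gaussian $u=e^{-\kappa r^2/2}$ satisfies $-\Delta u\le d\kappa u$. If $\lambda_1>d\kappa$, such a function cannot be concentrated on a small part of $M$.

### What is new

The new results are Theorem 2, the larger range in case 1, the explicit range in case 2, and the non-split groups in case 3. The main point, however, is the proof.

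The proof in [FL] derives a monotonicity formula from Hessian estimates near the walls of a Weyl chamber. It compares this, through convolution identities, with Oh's bounds on matrix coefficients [Oh], and then applies Almgren–Pitts min-max theory. We use none of these. Besides textbook geometry, analysis and Lie theory, we need only the classical monotonicity formula, basic facts about mod 2 chains, and Moore's ergodicity theorem. For case 4 we also quote the same theorem of Kostant as [FL].

The strategy of playing stationarity against a spectral gap is due to Frączyk and Lowe. Lemma 3 is White's maximum principle [Wh]. Lemma 4 is a comparison of Heintze–Karcher type [HK]. For hypersurfaces, such comparisons were used to bound $\lambda_1$ by Buser [Bu], and weak versions appear in [Di, MS]. Section 3 uses Gromov's filling method [Gr], as does [BS1]. Lemma 6 is an infinitesimal form of Kazhdan's argument for property (T); see [BM, Sh] for related quantitative results.

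## 2. Minimal submanifolds are large

Assume $\sec\le0$ and $\mathrm{Ric}\ge-\kappa$. Let $\mu\neq0$ be an $\varepsilon$-stationary integral $k$-varifold with $N-d\le k<N$. Let $\Sigma$ be its support, and put $r=\operatorname{dist}(\cdot,\Sigma)$.

**Lemma 3.** *If $\psi$ is $C^2$ near $y\in\Sigma$ and $\psi|_\Sigma$ has a local maximum at $y$, then some $k$-plane $T\subset T_yM$ satisfies $\operatorname{tr}_T\operatorname{Hess}\psi\le\varepsilon|\nabla\psi(y)|$.*

*Proof.* Suppose not. Replace $\psi$ by $\psi-\psi(y)-\operatorname{dist}(\cdot,y)^4$, which has the same gradient and Hessian at $y$. On a small closed ball $B$ about $y$ we then have $\operatorname{tr}_T\operatorname{Hess}\psi>\varepsilon|\nabla\psi|$ for all $k$-planes $T$, and $\psi<0$ on $(\Sigma\cap B)\setminus\{y\}$.

Choose $\delta>0$ with $\psi<-\delta$ on $\Sigma\cap\partial B$. Put $Y=(\psi+\delta)_+^2\nabla\psi$ on $B$ and $Y=0$ elsewhere. This field is $C^1$ near $\Sigma$, so (1) applies to it. On $\Sigma\cap B$,
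$$\operatorname{div}_TY\ge(\psi+\delta)_+^2\operatorname{tr}_T\operatorname{Hess}\psi\ge\varepsilon|Y|,$$
and the last inequality is strict near $y$. This contradicts (1). ∎

The next lemma is the Laplacian comparison for $r^2/2$, in a form that needs no regularity of $r$ or $\Sigma$.

**Lemma 4.** *If $\varphi\in C^2(M)$ and $r^2/2-\varphi$ attains its minimum at $x$, then at $x$*
$$|\nabla\varphi|=r,\qquad\Delta\varphi\le d+\varepsilon r+\kappa r^2 .$$

*Proof.* Adding a constant, assume $\varphi\le r^2/2$ with equality at $x$. Let $\gamma:[0,1]\to M$ be a shortest geodesic from $\Sigma$ to $x$, and put $y=\gamma(0)$. Thus $|\gamma'|=r(x)$. Identify the tangent spaces along $\gamma$ by parallel transport, and define quadratic forms
$$Q_t(z)=-\langle \mathrm{Rm}(z,\gamma')\gamma',z\rangle_{\gamma(t)},\qquad Q=\int_0^1Q_t\,dt .$$
The curvature assumptions give $Q_t\ge0$ and $\operatorname{tr}Q\le\kappa r(x)^2$.

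For small $v,w$, the curve $t\mapsto\exp_{\gamma(t)}((1-t)v+tw)$ joins $\exp_yv$ to $\exp_xw$. Let $E(v,w)$ be its energy, that is, half the integral of its squared speed. The first and second variation formulas give
$$E(v,w)=\tfrac12|\gamma'+w-v|^2+\tfrac12\int_0^1Q_t\big((1-t)v+tw\big)\,dt+O(|v|^3+|w|^3).$$
Energy is at least half the squared distance between the endpoints. Hence
$$\varphi(\exp_xw)\le E(v,w)\qquad\text{whenever }\exp_yv\in\Sigma,\tag{2}$$
with equality at $v=w=0$. We use (2) twice.

First take $v=0$. This gives $\nabla\varphi(x)=\gamma'$ and, since $t^2Q_t\le Q_t$,
$$\operatorname{Hess}_x\varphi(w,w)-Q(w)\le|w|^2\qquad\text{for all }w.\tag{3}$$

Next take $v=w$. The function $\psi(\exp_yv)=\varphi(\exp_xv)-E(v,v)$ has a local maximum on $\Sigma$ at $y$. Its gradient there is $\gamma'$, and its Hessian is $\operatorname{Hess}_x\varphi-Q$. Lemma 3 gives a $k$-plane $T$ with
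$$\operatorname{tr}_T(\operatorname{Hess}_x\varphi-Q)\le\varepsilon r(x).$$
By (3), the trace of the same form over $T^\perp$ is at most $N-k\le d$. Adding the two traces gives $\Delta\varphi(x)\le d+\varepsilon r(x)+\operatorname{tr}Q$. ∎

**Proof of Theorem 2(a).** Fix $\varepsilon>0$ so small that, with $a=\kappa+2\varepsilon$,
$$\Lambda:=a(d+\varepsilon)<\lambda .$$

*Step 1: a function of small energy concentrated near $\Sigma$.* Let $u>0$ be the first eigenfunction of $-\Delta+a\varepsilon r^2$ on $M$, with eigenvalue $\tau$. It is $C^2$ because the potential is Lipschitz. Write $u=e^{-a\varphi}$. At a minimum point of $r^2/2-\varphi$, Lemma 4 gives
$$\tau=a\Delta\varphi-a^2|\nabla\varphi|^2+a\varepsilon r^2\le a(d+\varepsilon r-\varepsilon r^2)\le\Lambda .$$
In this step and the next, integrate against the probability measure $d\!\operatorname{vol}/\operatorname{vol}M$, and normalize $\int u^2=1$. Then
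$$\int|\nabla u|^2+a\varepsilon\int r^2u^2\le\Lambda.\tag{4}$$

*Step 2: a tube about $\Sigma$ fills a definite fraction of $M$.* The Poincaré inequality and (4) give $\lambda\big(1-(\int u)^2\big)\le\Lambda$. Thus $\int u\ge\eta:=\sqrt{1-\Lambda/\lambda}$.

Put $R=2\eta^{-1}\sqrt{\Lambda/(a\varepsilon)}$ and $U=\{r\le R\}$. By Cauchy–Schwarz and (4),
$$\eta\le\int_Uu+\frac1R\int ru\le\Big(\frac{\operatorname{vol}U}{\operatorname{vol}M}\Big)^{1/2}+\frac\eta2 .$$
Therefore $\operatorname{vol}U\ge\frac14\eta^2\operatorname{vol}M$.

*Step 3: mass controls the volume of the tube.* Lift $\mu$ to $\tilde\mu$ on the universal cover. There $\operatorname{Hess}\frac12\operatorname{dist}(\cdot,y)^2\ge \mathrm{Id}$ for every $y$. So the classical monotonicity formula [Si, §17] holds with its Euclidean proof: $e^{\varepsilon s}s^{-k}\tilde\mu(B(y,s))$ is nondecreasing in $s$.

The multiplicity is at least one almost everywhere. Hence closed unit balls centred on the support have mass at least $e^{-\varepsilon}\omega_k$, where $\omega_k$ is the volume of the Euclidean unit $k$-ball.

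For $x,y\in M$ with lifts $\tilde x,\tilde y$, let $n(x,y)$ count the deck transformations $g$ with $\operatorname{dist}(\tilde x,g\tilde y)\le R+1$. For $x\in U$,
$$\int n(x,y)\,d\mu(y)=\tilde\mu(B(\tilde x,R+1))\ge e^{-\varepsilon}\omega_k .$$
For every $y$, Bishop's volume comparison gives
$$\int_M n(x,y)\,d\!\operatorname{vol}(x)=\operatorname{vol}B(\tilde y,R+1)\le V,$$
where $V$ depends only on $N,\kappa,R$. By Fubini's theorem,
$$V\mu(M)\ge e^{-\varepsilon}\omega_k\operatorname{vol}U\ge\tfrac14e^{-\varepsilon}\omega_k\eta^2\operatorname{vol}M .\qquad∎$$

## 3. The waist inequality

Keep the hypotheses of Theorem 2 and the constants $\varepsilon,c$ of part (a). We may assume $c\le1$.

A *chain* means a flat chain mod 2 in $M$ which, together with its boundary, has finite mass $\mathbf M$. We use the following standard facts ([Fl], [Fe, 4.2.26]).

- A $k$-chain is a $k$-rectifiable set with multiplicity one, and its mass is its $\mathcal H^k$-measure.
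- A sequence of chains with $\mathbf M(C)+\mathbf M(\partial C)$ bounded has a flat convergent subsequence. Under flat convergence, $\partial$ is continuous and $\mathbf M$ is lower semicontinuous.
- The only $N$-cycles are $0$ and $[M]$.

**Lemma 5.** *Let $Z$ be a $k$-cycle with $N-d\le k<N$ and $\mathbf M(Z)<c\operatorname{vol}M$. Then $Z=\partial C$ for a chain $C$ with $\mathbf M(C)\le\mathbf M(Z)/\varepsilon$.*

*Proof.* By compactness, some $(k+1)$-chain $C$ minimizes $\mathbf M(Z+\partial C)+\varepsilon\mathbf M(C)$. Put $S=Z+\partial C$ and $\mu=\mathcal H^k|_S$. Comparison with the zero chain gives
$$\mathbf M(S)+\varepsilon\mathbf M(C)\le\mathbf M(Z).$$
It remains to show that $S=0$.

Let $\Phi_t$ be the flow of a smooth vector field $Y$. The chain $D_t$ swept out by $S$ up to time $t>0$ satisfies
$$\partial D_t=S+\Phi_t(S),\qquad\mathbf M(D_t)\le t\int|Y|\,d\mu+o(t).$$
Comparison with $C+D_t$ gives $\mathbf M(\Phi_t(S))-\mathbf M(S)\ge-\varepsilon\mathbf M(D_t)$. Dividing by $t$ and letting $t\to0$, for both $Y$ and $-Y$, we obtain (1). So $\mu$ is $\varepsilon$-stationary. Its mass is less than $c\operatorname{vol}M$, so $S=0$ by Theorem 2(a). ∎

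**Proof of Theorem 2(b).** Put $L=1+2d/\varepsilon$ and $c'=cL^{-d}$. Suppose that all fibres of a piecewise linear map $F$ have $\mathcal H^{N-d}$-measure at most $w$, where $0<w<c'\operatorname{vol}M$. Then $F$ has rank $d$ on each $N$-simplex, since otherwise some fibre would have infinite measure.

Tile $\mathbb R^d$ by a grid of cubes of side $\delta$. Translate the grid generically, so that $F$ on each open simplex is transverse to each open face of the grid. For a closed $i$-face $\sigma$, the set $P(\sigma)=F^{-1}(\sigma)$ is then an $(N-d+i)$-chain. It meets each $N$-simplex in a convex polytope. Extending $P$ additively, we have
$$\partial P(\sigma)=P(\partial\sigma),$$
because the facets lying in $(N-1)$-simplices cancel in pairs.

Since $F$ is an affine submersion on each of finitely many $N$-simplices, $\mathbf M(P(\sigma))=O(\delta^i)$ uniformly in $\sigma$. For small $\delta$ we therefore have $\mathbf M(P(\sigma))\le w$ for all faces. For vertices this is our assumption.

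By induction on $i=\dim\sigma$, we construct cycles $Z(\sigma)$ for $i\le d$, and chains $C(\sigma)$ for $i<d$, such that
$$Z(\sigma)=P(\sigma)+C(\partial\sigma),\qquad \mathbf M(Z(\sigma))\le L^iw,$$
$$\partial C(\sigma)=Z(\sigma),\qquad\mathbf M(C(\sigma))\le\mathbf M(Z(\sigma))/\varepsilon .$$
For a vertex, $Z(\sigma)=P(\sigma)$. For $i\ge1$, the first formula defines a cycle, since
$$\partial Z(\sigma)=P(\partial\sigma)+P(\partial\sigma)+C(\partial\partial\sigma)=0.$$
Its mass is at most $w+2dL^{i-1}w/\varepsilon\le L^iw$. In all cases $L^iw<c\operatorname{vol}M$, so Lemma 5 supplies $C(\sigma)$ when $i<d$. The same induction shows that all these chains vanish when $\sigma$ misses $F(M)$. Thus only finitely many are nonzero.

For a $d$-cube $\sigma$, the $N$-cycle $Z(\sigma)$ has mass less than $\operatorname{vol}M$, so it is zero. Sum over all $d$-cubes. Each $(d-1)$-face occurs twice, so
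$$0=\sum_\sigma Z(\sigma)=\sum_\sigma P(\sigma)=[M].$$
This is a contradiction. ∎

## 4. The spectral gap

It remains to check $\lambda_1>d\kappa$, uniformly in $M$, in the cases of Theorem 1.

**Lemma 6.** *Let $m\ge2$, and let $\pi$ be a unitary representation of $\mathrm{SL}(m,\mathbb R)\ltimes\mathbb R^m$ with no nonzero $\mathbb R^m$-invariant vector. Let $f$ be a smooth $\mathrm{SO}(m)$-invariant unit vector, and let $H=\operatorname{diag}(1,-1,0,\dots,0)$. Then*
$$\|d\pi(H)f\|^2\ge\frac m{m+2}.$$

*Proof.* The spectral theorem for $\pi|_{\mathbb R^m}$ assigns a self-adjoint operator $A_h$ to each bounded real Borel function $h$ on $\mathbb R^m\setminus\{0\}$. The origin can be omitted because there are no invariant vectors. For $g\in \mathrm{SL}(m,\mathbb R)$ we have $\pi(g)A_h\pi(g)^{-1}=A_{h\circ g^{\mathsf T}}$.

The probability measure $\nu$ defined by $\langle A_hf,f\rangle=\int h\,d\nu$ is $\mathrm{SO}(m)$-invariant. It therefore projects radially to the uniform measure on the unit sphere. For that measure,
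$$\mathbb E\,\xi_1^2=\frac1m,\qquad\mathbb E\,\xi_1^4=\frac3{m(m+2)},\qquad\mathbb E\,\xi_1^2\xi_2^2=\frac1{m(m+2)}.$$

Take $h(\xi)=(\xi_1^2-\xi_2^2)/|\xi|^2$. Then $\|A_hf\|^2=\mathbb E\,h^2=\frac4{m(m+2)}$. Differentiating
$$\langle A_h\pi(e^{-tH})f,\pi(e^{-tH})f\rangle=\mathbb E\,h(e^{tH}\xi)$$
at $t=0$ gives
$$-2\operatorname{Re}\langle A_hf,d\pi(H)f\rangle=\mathbb E\,(2\xi_1^2+2\xi_2^2-2h^2)=\frac4{m+2}.$$
Now apply Cauchy–Schwarz. ∎

We recall some standard structure theory [He, Kn]. Take $G$ to be the identity component of $\operatorname{Isom}(X)$, which is an adjoint group. Write $X=G/K$, with Cartan involution $\theta$ and decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $\mathfrak a\subset\mathfrak p$ be maximal abelian, with restricted roots $\alpha$ of multiplicity $m_\alpha$.

The space $X$ has $\sec\le0$. The group $K$ acts irreducibly on $\mathfrak p$, so $\mathrm{Ric}=-\kappa$ for a constant $\kappa$. We have
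$$N=\ell+\sum_{\alpha>0}m_\alpha,\qquad\kappa|Y|^2=\sum_{\alpha>0}m_\alpha\,\alpha(Y)^2\quad(Y\in\mathfrak a).$$
Taking the trace over $\mathfrak a$ gives
$$\ell\kappa=\sum_{\alpha>0}m_\alpha|\alpha|^2.\tag{5}$$

Passing to a finite cover cannot increase $\lambda_1$, and $G$ has finite index in $\operatorname{Isom}(X)$. So, in bounding $\lambda_1(M)$ from below, we may assume $M=\Gamma\backslash G/K$ with $\Gamma\subset G$.

**Lemma 7.** *Suppose that simple roots $\alpha_1,\dots,\alpha_m$ form a subdiagram of type $A_m$, with $m\ge2$. Scale the metric so that $|\alpha_i|^2=2$. Then every closed $M$ covered by $X$ satisfies*
$$\lambda_1(M)\ge\frac N2\cdot\frac m{m+2}.$$

*Proof.* Lift a first eigenfunction to a $K$-invariant unit vector $f$ in $L^2_0(\Gamma\backslash G)$, the space of functions of mean zero. The quadratic form $Y\mapsto\|Yf\|^2$ on $\mathfrak p$ is $K$-invariant and has trace $\|\nabla f\|^2=\lambda_1$. By irreducibility,
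$$\|Yf\|^2=\lambda_1|Y|^2/N\qquad(Y\in\mathfrak p).\tag{6}$$

Choose $e_i\in\mathfrak g_{\alpha_i}$, scaled so that $[e_i,-\theta e_i]$ is the coroot $h_i\in\mathfrak a$. The elements $e_i,h_i,-\theta e_i$ satisfy the Serre relations of type $A_m$. They define a homomorphism $\mathfrak{sl}(m+1,\mathbb R)\to\mathfrak g$ that intertwines the Cartan involutions and sends $\operatorname{diag}(1,-1,0,\dots,0)$ to $h_1$. Since $G$ is linear, it integrates to a homomorphism $\mathrm{SL}(m+1,\mathbb R)\to G$.

Restrict this to $\mathrm{SL}(m,\mathbb R)\ltimes\mathbb R^m$. The image of $\mathrm{SO}(m)$ lies in $K$. The image of $\mathbb R^m$ is unipotent and nontrivial, hence unbounded. Moore's theorem [Mo] says that an unbounded subgroup of $G$ fixes no nonzero vector in $L^2_0(\Gamma\backslash G)$.

Lemma 6 therefore gives $\|h_1f\|^2\ge m/(m+2)$. Since $|h_1|^2=2$, the claim follows from (6). ∎

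**Proof of Theorem 1.** By Theorem 2, it suffices to bound the scale-invariant ratio $\lambda_1(M)/\kappa$ below by a number that exceeds $d$ and depends only on $X$.

*Case 1.* Here $n\ge 6$ and $N=(n-1)(n+2)/2$. Take $m=n-1$ in Lemma 7. Formula (5) gives $\kappa=n$, so
$$\frac{\lambda_1}\kappa\ge\frac{(n-1)^2(n+2)}{4n(n+1)}=\frac{n-2}4+\frac{n^2-n+2}{4n(n+1)}>\frac{n-2}4 .$$

*Cases 2 and 3.* Here $\ell\ge6$, so the root system has type $A,B,C,BC,D$ or $E$. Each of these diagrams contains $A_{\ell-1}$, so take $m=\ell-1$.

In the normalization of Lemma 7, all positive roots have $|\alpha|^2\le2$, except for $\ell$ roots with $|\alpha|^2=4$ in types $C$ and $BC$. Thus (5) always gives $\ell\kappa\le4N$. If $G$ is split, all $m_\alpha$ equal $1$, and (5) gives $\ell\kappa\le2(N-\ell)+2\ell=2N$. In the split case, therefore,
$$\frac{\lambda_1}\kappa\ge\frac{\ell(\ell-1)}{4(\ell+1)}>\frac{\ell-2}4 .$$
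In general the same holds with $8$ in place of $4$.

*Case 4.* The positive roots are $\alpha$ and $2\alpha$, with multiplicities $8$ and $7$. Their weighted half-sum is $11\alpha$. Normalize $|\alpha|=1$, so that $\kappa=36$ by (5).

Kostant's theorem [Ko] says that a nontrivial irreducible spherical unitary representation of $F_4^{(-20)}$ has parameter $s\alpha$ with $s\in i\mathbb R\cup[-5,5]$. Every positive eigenvalue of $M$ comes from such a representation and equals $11^2-s^2$. Hence $\lambda_1/\kappa\ge96/36>2$. ∎
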